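# The First Fundamental Theorem for Arc Spaces of the Exceptional Groups and $\mathrm{Spin}_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the invariants of $G(\mathbb C[[t]])$ on any number of arcs in $W$, where $W$ is the $7$-dimensional module of $G_2$ or the $8$-dimensional module of $\mathrm{Spin}_7$. For $G_2$, the classical invariants and their derivatives generate. For $\mathrm{Spin}_7$, this holds exactly when there are at most nine arcs; beyond that, one further invariant is needed, and we write it down. Both algebras are finitely presented as differential algebras. For sufficiently many arcs in the smallest modules of $F_4$, $E_6$, $E_7$ and $E_8$, no finite set of differential generators exists.

## Introduction

Let a complex reductive group $G$ act on a sum $X=W^{\oplus p}$ of copies of a module $W$. A first fundamental theorem lists generators of $\mathcal O(X)^G$ for all $p$ at once. The arc group $J_\infty G=G(\mathbb C[[t]])$ acts on the arc space $J_\infty X=X[[t]]$, and one can ask for such a list for
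$$R=\mathcal O(J_\infty X)^{J_\infty G}.$$
This algebra carries a derivation $\partial$ and contains $\mathcal O(X)^G$. The basic question is whether $\mathcal O(X)^G$ generates $R$ as a differential algebra. Linshaw, Schwarz and Song [5, 6] studied it because of its bearing on commutants in vertex algebras. Since $J_\infty G$ is not reductive, even finite differential generation is not guaranteed.

We answer the question for the smallest modules of the five exceptional groups and for the spin module of $\mathrm{Spin}_7$. The main results are Theorem 4.2, which gives a positive answer for $G_2$, and Theorem 5.4, which shows that $\mathrm{Spin}_7$ needs exactly one new type of generator. Section 6 bounds the degrees of the relations, without listing them, and gives an application to vertex algebras. Theorem 7.2 shows that finite generation fails for the other four groups.

**The classical situation.** The group $G_2$ preserves a symmetric bilinear form $q$, a $3$-form $\varphi$ and a $4$-form $\varphi^*$ on $\mathbb C^7$. The group $\mathrm{Spin}_7$ preserves a symmetric bilinear form $q$ and a $4$-form $\Phi$ on $\mathbb C^8$. By the *values* of a multilinear form we mean the functions obtained by inserting any choice of the $p$ vectors, or arcs, into it.

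**Theorem 0.1** (Schwarz [12]). *The algebra $\mathcal O(X)^G$ is generated by the values of $q,\varphi,\varphi^*$ for $G_2$, and by the values of $q,\Phi$ for $\mathrm{Spin}_7$.*

For arcs, [5] treats quotients $X/\!\!/G$ which are smooth or complete intersections, and this restricts $p$ to small values. The closest earlier result valid for all $p$ is the following.

**Theorem 0.2** (Linshaw and Song [7]). *Let $G$ be $GL_n$, $SL_n$ or $Sp_{2n}$, and let $X$ be a sum of copies of the standard module and its dual. Then $\mathcal O(X)^G$ generates $R$ as a differential algebra.*

Its proof constructs a standard monomial basis of $R$ and works in every characteristic. Our arguments use no bases, but they require characteristic zero. They depend on neither of these two theorems.

**Inverting and removing denominators.** Our plan resembles the one by which Goodearl, Lenagan and Rigal [4], following De Concini and Procesi [1], found the coinvariants of quantum $GL_t$. They first invert a minor, after which the comodule splits as a product and its coinvariants can be read off. They then show, by a computation with preferred bases, that the denominators can be removed.

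Our argument also has two steps, with different denominators. The $d$-linear invariants of arcs are dual to a module over $\mathbb C[z_1,\dots,z_d]$, with one variable for each argument. Inverting differences $z_i-z_j$ splits this module as a tensor product of smaller ones (Section 2). Removing the denominators then amounts to showing that the module has positive depth along the diagonal. We obtain this from a free resolution whose length is governed by the affine Weyl group (Section 3).

The base field is $\mathbb C$ throughout, and $G$ is simple and simply connected, with Lie algebra $\mathfrak g$. *Degree* means polynomial degree, and *$t$-degree* means the total number of derivatives. The graded dual of $U$ is $U^\vee$, and $\Sigma_d$ is the symmetric group.

## 1. The general setup

Put $E=\mathbb C^p$. Then
$$A:=\mathcal O(J_\infty X)=\operatorname{Sym}(W[t]^\vee\otimes E),\qquad R=A^{\mathfrak g[t]},$$
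and $\partial$ is the derivation transposed to $d/dt$. For a finite set $I$, put
$$S_I=\mathbb C[z_i\mid i\in I],\qquad T_I=W[t]^{\otimes I}=W^{\otimes I}\otimes S_I,\qquad M_I=T_I/\mathfrak g[t]T_I .$$
Here $x\otimes t^s$ acts on $T_I$ by $\sum_i z_i^s x^{(i)}$, so $M_I$ is a finitely generated graded $S_I$-module. These tensor powers also underlie the Schur–Weyl duality for currents in [2]. We use the subscript $d$ when $I=\{1,\dots,d\}$.

**Remark 1.1.** (i) For a graded $\Sigma_d$-module $U$, put $U\langle E\rangle=(U^\vee\otimes E^{\otimes d})_{\Sigma_d}$. This contravariant functor is exact. The degree $d$ parts of $A$ and $R$ are $T_d\langle E\rangle$ and $M_d\langle E\rangle$.

(ii) A partition $\{1,\dots,d\}=I\sqcup J$ into nonempty sets gives a natural $S_d$-linear surjection
$$\mu_{I,J}:M_d\longrightarrow M_I\otimes M_J .$$
These maps are transposed to the multiplication of invariants. We put $N_d=\bigcap_{I,J}\ker\mu_{I,J}$.

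(iii) The operator $D=\sum_i\partial/\partial z_i$ normalises the action of $\mathfrak g[t]$, so it acts on $M_d$ and $N_d$. It is locally nilpotent, and $[D,\bar z]=1$, where $\bar z$ is the mean of the $z_i$. Writing $U^0$ for the kernel of $D$ on $U$, we therefore have
$$M_d=\mathbb C[\bar z]\otimes M_d^0,\qquad N_d=\mathbb C[\bar z]\otimes N_d^0 .$$
Both kernels are modules over $S_d^0=\mathbb C[z_i-z_j]$, a polynomial ring in $d-1$ variables. We denote its homogeneous maximal ideal by $\mathfrak m$, and put $\mathfrak p=\mathfrak mS_d$.

**Lemma 1.2.** *The space $R_+/(R_+^2+\partial R_+)$ of minimal differential generators of $R$ is $\bigoplus_{d\ge1}N_d^0\langle E\rangle$.*

*Proof.* By Remark 1.1(i,ii), the degree $d$ part of $R_+/R_+^2$ is $N_d\langle E\rangle$. On this space $\partial$ is transposed to $D$, so its cokernel is $N_d^0\langle E\rangle$. $\square$

## 2. A localisation of $M_d$

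For a partition as above, put $\delta_{I,J}=\prod_{i\in I,\,j\in J}(z_i-z_j)$.

**Lemma 2.1.** *The map $\mu_{I,J}$ becomes an isomorphism when $\delta_{I,J}$ is inverted.*

*Proof.* The polynomials $\prod_{i\in I}(t-z_i)$ and $\prod_{j\in J}(t-z_j)$ have resultant $\pm\delta_{I,J}$. Hence there is $e(t)\in S_d[\delta_{I,J}^{-1}][t]$ with $e(z_i)=1$ for $i\in I$ and $e(z_j)=0$ for $j\in J$. The element $x\otimes t^se(t)$ acts on the localisation of $T_I\otimes T_J$ as $x\otimes t^s$ acts on the first factor alone. Using $1-e(t)$ gives the same statement for the second factor. Thus $\mathfrak g[t]T_d$ and $\mathfrak g[t]T_I\otimes T_J+T_I\otimes\mathfrak g[t]T_J$ have the same localisation. $\square$

Let $\Gamma_{\mathfrak p}(U)$ denote the submodule of elements killed by a power of $\mathfrak p$.

**Proposition 2.2.** *We have $\Gamma_{\mathfrak p}(M_I\otimes M_J)=0$ and $N_d=\Gamma_{\mathfrak p}(M_d)$. Consequently, $N_d^0=\Gamma_{\mathfrak m}(M_d^0)$.*

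*Proof.* By Remark 1.1(iii), the module $M_I\otimes M_J$ is free over $\mathbb C[\bar z_I,\bar z_J]$. So the element $\bar z_I-\bar z_J$ of $\mathfrak p$ acts injectively on it. This proves the first assertion and the inclusion $\Gamma_{\mathfrak p}(M_d)\subseteq N_d$.

Let $P$ be a prime of $S_d$ not containing $\mathfrak p$. Put $I=\{i\mid z_i-z_1\in P\}$, and let $J$ be its complement. Then $J\neq\emptyset$ and $\delta_{I,J}\notin P$, so $(N_d)_P=0$ by Lemma 2.1. As $N_d$ is finitely generated, a power of $\mathfrak p$ kills it. $\square$

Thus $R$ needs no generator of degree $d$, for any $p$, precisely when denominators can be removed in the following sense:
$$\text{if } f\in M_d \text{ and } (z_i-z_j)f=0 \text{ for all } i,j,\text{ then } f=0. \tag{$\dagger$}$$

## 3. Removing the denominators

Let $\theta$ be the highest root and $\rho$ the half-sum of the positive roots. Normalise the invariant form by $(\theta,\theta)=2$, and put $h^\vee=(\rho,\theta)+1$. The hyperplanes $(\,\cdot\,,\alpha)\in h^\vee\mathbb Z$, for roots $\alpha$, define an affine Weyl group. The only integral weight in the open alcove containing $\rho$ is $\rho$ itself.

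Call a dominant weight $\lambda$ *regular* if $\lambda+\rho$ lies on none of these hyperplanes. For such $\lambda$, put
$$\ell(\lambda)=\sum_{\alpha>0}\Bigl\lfloor\frac{(\lambda+\rho,\alpha)}{h^\vee}\Bigr\rfloor,\qquad c(\lambda)=\frac{(\lambda,\lambda+2\rho)}{2h^\vee}.$$
Then $\ell(\lambda)$ counts the hyperplanes separating $\lambda+\rho$ from $\rho$. Let $V_\lambda$ be the simple module of highest weight $\lambda$, and put $\mathfrak n=t\mathfrak g[t]$. The theorem of Garland and Lepowsky [3] states that
$$H_k(\mathfrak n)\cong\bigoplus_{\lambda\text{ regular},\ \ell(\lambda)=k}V_\lambda,\qquad\text{with $V_\lambda$ in $t$-degree } c(\lambda). \tag{1}$$
The set of summands is stable under duality.

The relative homology $H_*(\mathfrak g[t],\mathfrak g;U)$ is computed by the Chevalley–Eilenberg complex $(\Lambda^\bullet\mathfrak n\otimes U)_G$. Write $V_\lambda(a)$ for $V_\lambda$ with $\mathfrak g[t]$ acting by evaluation at $a$. The next lemma is the level zero case of a theorem of Teleman [13]. We include the short reflection argument which suffices in this case.

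**Lemma 3.1.** *Let $a_1,\dots,a_b\in\mathbb C$ be distinct. Then $H_k\bigl(\mathfrak g[t],\mathfrak g;\bigotimes_jV_{\lambda_j}(a_j)\bigr)=0$ unless all the $\lambda_j$ are regular and $k=\sum_j\ell(\lambda_j)$.*

*Proof.* We use induction on $b$, the case $b=0$ being contained in (1). After translating $t$ we may assume that $a_1=0$. The product $Y$ of the remaining factors is then a module over $\mathfrak g[t,t^{-1}]$.

Let $\mathfrak v=\mathfrak n^+\oplus\mathfrak n$, where $\mathfrak n^+\subset\mathfrak g$ is the sum of the positive root spaces. For an integral weight $\nu$, let $\mathcal H_k(\nu)$ be the $(-\nu)$-weight space of $H_k(\mathfrak v;Y)$. If $\lambda$ is dominant, the Hochschild–Serre sequence for $\mathfrak n\subset\mathfrak v$ and Kostant's theorem on $\mathfrak n^+$-homology give
$$\mathcal H_k(\lambda)\cong\bigl(V_\lambda\otimes H_k(\mathfrak n;Y)\bigr)_G=H_k\bigl(\mathfrak g[t],\mathfrak g;V_\lambda(0)\otimes Y\bigr).$$

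Let $(e_i,h_i,f_i)$ be one of the Chevalley triples of $\mathfrak g[t,t^{-1}]$. This includes the triple with $e_0\in\mathfrak g_{-\theta}\otimes t$, for which $\alpha_0=-\theta$. We have $\mathfrak v=\mathbb Ce_i\oplus\mathfrak u$, where $\mathfrak u$ is an ideal normalised by the triple. The triple acts locally finitely on $U_k=H_k(\mathfrak u;Y)$, and there are exact sequences
$$0\to U_k/e_iU_k\to H_k(\mathfrak v;Y)\to \mathbb Ce_i\otimes\ker(e_i|U_{k-1})\to0 .$$
Put $m=\nu(h_i)$. Taking weight spaces and using the representation theory of $\mathfrak{sl}_2$, we obtain
$$\mathcal H_*(\nu)=0\ \text{ if } m=-1,\qquad \mathcal H_k(\nu)\cong\mathcal H_{k+1}\bigl(\nu-(m+1)\alpha_i\bigr)\ \text{ if } m\ge0 .$$
In terms of $\nu+\rho$, the equation $m=-1$ defines a wall of the alcove of $\rho$, and the second formula describes reflection in that wall.

Now reflect $\lambda_1+\rho$ repeatedly in walls which separate it from $\rho$. If $\lambda_1$ is not regular, we arrive on a wall, so $\mathcal H_*(\lambda_1)=0$. Otherwise we arrive at $\rho$ after $\ell(\lambda_1)$ steps, so $\mathcal H_k(\lambda_1)\cong H_{k-\ell(\lambda_1)}(\mathfrak g[t],\mathfrak g;Y)$. The inductive hypothesis finishes the proof. $\square$

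Let $\ell_W(d)$ be the largest value of $\ell(\lambda)$ for regular $\lambda$ with $V_\lambda\subseteq W^{\otimes d}$, or $-\infty$ if there is no such $\lambda$. Call $W$ *small* if $\ell_W(d)\le d-1$ for all $d\ge1$.

**Proposition 3.2.** *If $W$ is small, then $C(d)=(\Lambda^\bullet\mathfrak n\otimes T_d)_G$ is a free resolution of $M_d$ over $S_d$.*

*Proof.* This is a complex of nonnegatively graded free modules, with $H_0=M_d$. It is the direct sum of a contractible complex and a minimal complex $F$. Setting all the $z_i$ to zero shows that
$$F_k\cong S_d\otimes\bigl(H_k(\mathfrak n)\otimes W^{\otimes d}\bigr)_G .$$
By (1), $F$ is a bounded complex of free modules of finite rank.

Suppose that the coordinates of a point $a\in\mathbb C^d$ take $b$ distinct values, with multiplicities $d_1,\dots,d_b$. The fibre of $T_d$ at $a$ is the tensor product of the modules $W^{\otimes d_j}$, evaluated at these values. By Lemma 3.1, the fibre of $F$ at $a$ has no homology in degrees above $\sum_j(d_j-1)=d-b$. So, near $a$, the complex $F$ is homotopy equivalent to a free complex of length at most $d-b$.

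Suppose that $\bigoplus_{k>0}H_k(F)\ne0$. Let $P$ be a minimal prime of its support, of height $h$. The variety of $P$ has dimension $d-h$, so it contains a point with at least $d-h$ distinct coordinates. Hence $F_P$ is homotopy equivalent to a free complex of length at most $h$, and its homology in positive degrees has finite length.

The acyclicity lemma [11, Lemme 1.8] says that such a complex over a local ring of depth $h$ has no homology in positive degrees. This contradicts the choice of $P$. $\square$

**Corollary 3.3.** *Let $W$ be small.*

(a) *The $S_d^0$-module $M_d^0$ has depth $d-1-\ell_W(d)$. In particular, $(\dagger)$ holds unless $\ell_W(d)=d-1$.*

(b) *As a $\Sigma_d$-module, the socle of $N_d^0$ is $\bigl(H_{d-1}(\mathfrak n)\otimes W^{\otimes d}\bigr)_G\otimes\mathrm{sgn}$, with $t$-degrees lowered by $d-1$.*

(c) *The cochain complex $(\Lambda^\bullet(\mathfrak n^\vee)\otimes A)^G$ has no cohomology in positive degrees.*

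*Proof.* Proposition 3.2 and Remark 1.1(iii) give
$$\operatorname{Tor}_k^{S_d^0}(M_d^0,\mathbb C)\cong\operatorname{Tor}_k^{S_d}(M_d,\mathbb C)\cong\bigl(H_k(\mathfrak n)\otimes W^{\otimes d}\bigr)_G. \tag{2}$$
So $M_d^0$ has projective dimension $\ell_W(d)$, and (a) is the Auslander–Buchsbaum formula.

For $k=d-1$, the Koszul complex identifies the left side of (2) with the socle of $M_d^0$ tensored with $\Lambda^{d-1}(\mathfrak m/\mathfrak m^2)$. The last factor is the sign representation, in $t$-degree $d-1$. Since $M_d^0$ and $N_d^0$ have the same socle, (b) follows.

Finally, the degree $d$ part of the complex in (c) is $C(d)\langle E\rangle$. $\square$

## 4. The First Fundamental Theorem for $G_2$

Let $G=G_2$ and $W=V_{\omega_1}=\mathbb C^7$. Then $\theta=\omega_2$ and $h^\vee=4$.

**Lemma 4.1.** *Let $\lambda$ be regular, with $V_\lambda\subseteq W^{\otimes d}$ and $d\ge1$. Then $\ell(\lambda)\le d-1$, with equality only for*
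$$(d,\lambda)=(2,\omega_2),\quad(3,3\omega_1),\quad(4,4\omega_1).$$
*If $d>12$, then $\ell(\lambda)\le d-3$.*

*Proof.* Write $\lambda=a\omega_1+b\omega_2$. Every weight $\nu$ of $W$ has $(\nu,\theta)\le1$, so $a+2b\le d$. The six numbers $(\lambda+\rho,\alpha)/h^\vee$ are
$$\frac{a+1}{12},\quad\frac{b+1}4,\quad\frac{a+3b+4}{12},\quad\frac{2a+3b+5}{12},\quad\frac{a+b+2}4,\quad\frac{a+2b+3}4 .$$
Their sum is $\frac56a+\frac32b+\frac73$. Since $\lambda+\rho$ is conjugate to $\rho$ under the affine Weyl group, their distances from $\mathbb Z$ are, up to order, the same as for $\lambda=0$. These distances add up to $\frac{11}6$. Hence $\ell(\lambda)\le\frac56a+\frac32b+\frac12$, and
$$d-\ell(\lambda)\ge\tfrac16(a+3b-3).$$
This gives $d-\ell(\lambda)\ge3$ when $a+3b>15$. The regular weights with $a+3b\le15$ are read off from the six fractions:

| $b$ | $a$ | $\ell(\lambda)$ | $a+2b-\ell(\lambda)$ |
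|---|---|---|---|
| 0 | 0, 3, 4, 7, 12, 15 | 0, 2, 3, 5, 10, 12 | 0, 1, 1, 2, 2, 3 |
| 1 | 0, 4, 6, 10, 12 | 1, 4, 6, 9, 11 | 1, 2, 2, 3, 3 |
| 2 | 3, 6, 7 | 5, 7, 8 | 2, 3, 3 |
| 4 | 0, 3 | 6, 8 | 2, 3 |
| 5 | 0 | 7 | 3 |

As $\lambda=0$ forces $d\ge2$, all the assertions follow. $\square$

**Theorem 4.2.** *For $G=G_2$, $W=\mathbb C^7$ and every $p$, the values of $q$, $\varphi$ and $\varphi^*$ generate $R$ as a differential algebra.*

*Proof.* By Lemma 4.1 and Corollary 3.3(a), we have $N_d^0=0$ unless $d=2,3,4$. For these $d$, the weights in Lemma 4.1 satisfy $c(\lambda)=d-1$. By Corollary 3.3(b), the socle of $N_d^0$ lies in $t$-degree zero. Since $N_d^0$ has finite length and is nonnegatively graded, it lies entirely in $t$-degree zero and equals its socle.

The module $V_{\omega_2}$ occurs once in $W^{\otimes2}$, inside $\Lambda^2W$. The module $V_{d\omega_1}$ occurs once in $W^{\otimes d}$, inside $S^dW$. So each of $N_2^0,N_3^0,N_4^0$ is one-dimensional, and by Lemma 1.2 the space of generators is
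$$S^2E\oplus\Lambda^3E\oplus\Lambda^4E .$$

It remains to see that the three forms are indecomposable. There are no products of invariants in degrees $2$ and $3$. In degree $4$, antisymmetrisation kills every product of two values of $q$, whereas it fixes $\varphi^*$. $\square$

## 5. The First Fundamental Theorem for $\mathrm{Spin}_7$

Let $G=\mathrm{Spin}_7$, and let $W=\mathbb C^8$ be the spin module. In the usual coordinates, the weights of $W$ are $(\pm\frac12,\pm\frac12,\pm\frac12)$. We have $\rho=(\frac52,\frac32,\frac12)$ and $h^\vee=5$.

**Lemma 5.1.** *Let $\lambda$ be regular, with $V_\lambda\subseteq W^{\otimes d}$ and $d\ge1$.*

(a) *We have $\ell(\lambda)\le d-1$. Equality occurs only for $d=2,4,10$, with $\lambda=(1,1,0),(2,2,2),(5,5,5)$ and $c(\lambda)=1,3,12$, respectively.*

(b) *If $d>20$, then $\ell(\lambda)\le d-3$.*

(c) *If $d=10$ and $\ell(\lambda)=8$, then $c(\lambda)$ is $9$ or $11$.*

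*Proof.* Write $\lambda+\rho=(u,v,w)$, so that $u>v>w>0$ and $2u-5\le d$. Say that two numbers are in the same class if they agree modulo $5$ up to sign. Regularity means that $u,v,w$ lie in distinct nonzero classes. The integers have only two such classes. Hence $u,v,w$ represent the classes of $\frac12,\frac32,\frac52$ in some order, and $d$ is even.

Put $\pi(u,v)=\lfloor\frac{u+v}5\rfloor+\lfloor\frac{u-v}5\rfloor$, which depends on $v$ only through its class. Then
$$\ell(\lambda)=\lfloor u/5\rfloor+\lfloor v/5\rfloor+\lfloor w/5\rfloor+\pi(u,v)+\pi(u,w)+\pi(v,w).$$
This does not decrease when $v$ or $w$ is replaced by a larger member of its class below $u$. The only case needing comment is that in which $w$ is replaced by $w'>v$, so that the coordinates must be reordered. There we have $\pi(w',v)\ge\lfloor2v/5\rfloor\ge\pi(v,w)$.

So, for fixed $u$, the maximum is attained when $v,w$ are the largest members below $u$ of the two remaining classes:

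| $2u-5$ | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| $(2v,2w)$ | (3, 1) | (5, 1) | (7, 5) | (7, 5) | (11, 5) |
| $\ell(\lambda)$ | 0 | 1 | 3 | 4 | 6 |

Adding $5$ to $u$ adds $5$ to these $v,w$, and adds $9$ to $\ell(\lambda)$. Thus, if $2u-5=10k+j$ with $j=0,2,4,6,8$, then $2u-5-\ell(\lambda)$ is at least $k$, $k+1$, $k+1$, $k+2$, $k+2$, respectively. This proves (b) and the inequality in (a). It also shows that equality requires $d=2u-5\in\{2,4,10\}$.

For $2u-5=2$ there is only one regular weight. For $2u-5=4$ there is one besides that in the table, and it has $\ell=2$. For $2u-5=10$ the pairs $(2v,2w)$ are
$$(3,1),\ (7,1),\ (9,3),\ (9,7),\ (11,3),\ (11,7),\ (13,1),\ (13,9),\ (13,11),$$
with $\ell=5,5,6,6,7,7,8,8,9$. The last three have $c=9,11,12$. Since smaller $u$ gives $\ell\le6$, this completes the proof of (a) and (c). $\square$

The lemma shows that $(\dagger)$ fails in degree ten, where there is no classical generator. We first measure the failure and then exhibit the invariant responsible for it.

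**Proposition 5.2.** *The module $N_{10}^0$ is the sign representation of $\Sigma_{10}$, placed in $t$-degree $3$.*

*Proof.* By Corollary 3.3(b) and Lemma 5.1(a), this describes the socle, because $V_{(5,5,5)}$ occurs once in $W^{\otimes10}$, inside $S^{10}W$. So the dual of $N_{10}^0$ is a shift of $(S_{10}^0/\mathfrak a)\otimes\mathrm{sgn}$, for a $\Sigma_{10}$-stable homogeneous ideal $\mathfrak a$.

By local duality, this dual is also a shift of $\operatorname{Ext}^9(M_{10}^0,S_{10}^0)$. Hence $\mathfrak a$ is generated by the entries of the last map in the minimal resolution of $M_{10}^0$. By (2) and Lemma 5.1(c), these entries have $t$-degrees $1$ and $3$.

The sign-isotypic part of $T_{10}$ is $\Lambda^{10}(W[t])$. It vanishes in $t$-degree $1$, since $\dim W=8$. Therefore $S_{10}^0/\mathfrak a$ has no $\Sigma_{10}$-invariants of $t$-degree $2$, and so $\sum_i(z_i-\bar z)^2\in\mathfrak a$. Given the degrees of its generators, $\mathfrak a$ must contain a nonzero linear form. The linear forms in $S_{10}^0$ are an irreducible $\Sigma_{10}$-module, so $\mathfrak a=\mathfrak m$. $\square$

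**The new invariant.** Use an orthonormal basis of $W$ to regard $\mathfrak g$ as a space of skew matrices. Contraction with $\Phi$ is a nonzero traceless $G$-endomorphism of $\Lambda^2W=\mathfrak g\oplus\mathbb C^7$, so it is a nonzero scalar on $\mathfrak g$. Scale $\Phi$ so that
$$\sum_{i,j}\Phi_{ijkl}\,x_{ij}=x_{kl}\qquad(x\in\mathfrak g).$$
Let $\xi_i,\eta_i,\zeta_i\in W[t]^\vee$ take the coefficients of $1,t,t^2$ in the $i$-th coordinate. In the exterior algebra of $W[t]^\vee$, put $\tau=\xi_1\cdots\xi_8$. Let $\tau_i$ be the product of the $\xi_j$ with $j\ne i$, signed so that $\tau_i\xi_i=\tau$. Define
$$\Xi=3\,\tau\sum_k\eta_k\zeta_k+\sum_{i,j,k,l}\Phi_{ijkl}\,\tau_i\,\eta_j\eta_k\eta_l .$$
This is a nonzero alternating $10$-linear form on $W[t]$, of $t$-degree $3$.

**Lemma 5.3.** *The form $\Xi$ is $\mathfrak g[t]$-invariant.*

*Proof.* It is visibly $G$-invariant, and $\mathfrak g\otimes t$ generates $\mathfrak n$.Up to an overall sign, $x\otimes t$ acts by the derivation
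$$\xi\mapsto0,\qquad\eta\mapsto x\xi,\qquad\zeta\mapsto x\eta .$$
Since $\tau\xi_j=0$, the first term of $\Xi$ is sent to $3\tau\sum x_{kl}\eta_k\eta_l$. Since $\tau_i\xi_j$ equals $\tau$ for $i=j$ and is zero otherwise, the second term is sent to
$$3\tau\sum\Phi_{ijkl}\,x_{ji}\,\eta_k\eta_l=-3\tau\sum x_{kl}\eta_k\eta_l .\qquad\square$$

**Theorem 5.4.** *For $G=\mathrm{Spin}_7$, $W=\mathbb C^8$ and every $p$, the values of $q$, $\Phi$ and $\Xi$ generate $R$ as a differential algebra. The space of minimal generators is $S^2E\oplus\Lambda^4E\oplus\Lambda^{10}E$. In particular, $\mathcal O(X)^G$ generates $R$ if and only if $p\le9$.*

*Proof.* By Lemma 5.1 and Corollary 3.3(a), we have $N_d^0=0$ unless $d=2,4,10$. In degrees $2$ and $4$, the argument for Theorem 4.2 applies unchanged and gives the generators $q$ and $\Phi$. In degree $10$, Proposition 5.2 gives one copy of $\Lambda^{10}E$, in $t$-degree $3$.

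It remains to show that $\Xi$ is not a linear combination of products of lower degree generators and their derivatives. As $10$ is not a multiple of $4$, each such $10$-linear product has a factor which is a derivative of $q$, possibly of order zero. The product is therefore symmetric in two of its arguments, and antisymmetrisation kills it. But antisymmetrisation fixes $\Xi$. $\square$

## 6. Relations and commutants

In this section $(G,W)$ is $(G_2,\mathbb C^7)$ or $(\mathrm{Spin}_7,\mathbb C^8)$. The same two steps, localising and removing denominators, also control the relations.

**Theorem 6.1.** *The relations among the minimal generators of $R$ form a finitely generated differential ideal. For every $p$, this ideal is generated in degrees at most $12$ for $G_2$, and at most $20$ for $\mathrm{Spin}_7$.*

*Proof.* Let $\Omega^j(d)$ be the direct sum of the modules $M_{I_1}\otimes\dots\otimes M_{I_j}$, over the ordered partitions of $\{1,\dots,d\}$ into $j$ nonempty sets. Alternating sums of the maps $\mu$ make $\Omega(d)$ a complex of $S_d$-modules. Then $\Omega(d)\langle E\rangle$ is the degree $d$ part of the normalised bar complex of $R$, and $H^1(\Omega(d))=N_d$.

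By Remark 1.1(iii), the minimal differential generators and their derivatives generate $R$ minimally as an algebra. The space of minimal relations among them is the quotient of $\operatorname{Tor}_2^R(\mathbb C,\mathbb C)$ by the shuffle products of elements of $\operatorname{Tor}_1^R(\mathbb C,\mathbb C)$. Its degree $d$ part is thus $K_d\langle E\rangle$, where $K_d$ is the intersection of the kernels of the transposed shuffle maps
$$H^2(\Omega(d))\longrightarrow N_I\otimes N_J .$$

Fix $I\sqcup J$ and invert $\delta_{I,J}$. By Lemma 2.1, each $M_B$ occurring in $\Omega(d)$ may be replaced by $M_{B\cap I}\otimes M_{B\cap J}$. The resulting complex is dual to the multilinear part of the bar complex of a tensor product of two algebras. By the Künneth formula, the displayed map therefore becomes an isomorphism. As in Proposition 2.2, it follows that $K_d\subseteq\Gamma_{\mathfrak p}(H^2(\Omega(d)))$.

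Hence $K_d=\mathbb C[\bar z]\otimes K_d^0$ with $K_d^0$ finite-dimensional. So finitely many relations of degree $d$ suffice, modulo derivatives and relations of lower degree.

Now let $d$ exceed the stated bound. By Lemmas 4.1 and 5.1 and Corollary 3.3(a), the depth of $M_d^0$ is at least $2$. Thus $N_d=0$, and the local cohomology module $H^1_{\mathfrak p}(M_d)$ vanishes. Consider the exact sequence
$$0\to M_d\to Z^2\to H^2(\Omega(d))\to0,$$
where $Z^2\subseteq\Omega^2(d)$ is the module of cocycles. We have $\Gamma_{\mathfrak p}(Z^2)=0$ by Proposition 2.2. So $\Gamma_{\mathfrak p}(H^2(\Omega(d)))$ embeds in $H^1_{\mathfrak p}(M_d)=0$, and $K_d=0$. $\square$

Let $\mathcal F$ be the tensor product of the $\beta\gamma$-system on $W^{\oplus m}$ and the free fermion algebra on $W^{\oplus r}$. The commutant of the affine $\mathfrak g$-currents in $\mathcal F$ is $\mathcal F^{\mathfrak g[t]}$. Take $E$ to be the superspace $\mathbb C^{2m|r}$, and read its symmetric and exterior powers in the super sense.

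**Corollary 6.2.** *For $G_2$, the commutant is strongly generated by fields indexed by $S^2E$, $\Lambda^3E$, $\Lambda^4E$, of conformal weights $1,\frac32,2$. For $\mathrm{Spin}_7$, it is strongly generated by fields indexed by $S^2E$, $\Lambda^4E$, $\Lambda^{10}E$, of conformal weights $1,2,8$.*

*Proof.* We follow the method of [6, 8]. Filter $\mathcal F$ by the number of free fields. The associated graded differential algebra is $\operatorname{Sym}(W[t]^\vee\otimes E)$, with the action of $\mathfrak g[t]$ considered above. The functor $U\mapsto U\langle E\rangle$ remains exact for a superspace $E$, so Corollary 3.3(c) and Theorems 4.2 and 5.4 apply to this algebra.

By Corollary 3.3(c) and induction, each step of the filtration has vanishing first relative cohomology. Hence every invariant of $\operatorname{gr}\mathcal F$ lifts to an invariant of $\mathcal F$. By induction along the filtration, lifts of the differential generators strongly generate the commutant. $\square$

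**Remark 6.3.** The case $m=0$, $r=1$ gives an independent check on the need for $\Xi$. The commutant for $\mathrm{Spin}_7$ is then the Ising vertex algebra, which has dimension $5$ in conformal weight $8$. Here $q$ vanishes, and the derivatives of $\Phi$ supply one linear and three quadratic monomials of that weight. Cubic monomials vanish below weight $10$. The fifth dimension is supplied by $\Xi$.

## 7. The remaining exceptional groups

For the other exceptional groups, the obstruction is a closed orbit with a nontrivial finite stabiliser. The use of étale slices to study invariants of arcs is due to [5].

**Lemma 7.1.** *Suppose that $v\in X$ has a closed orbit and stabiliser $H=\{1,\sigma\}$, where $\sigma$ acts nontrivially on $X/\mathfrak gv$. Then $R$ is not finitely generated as a differential algebra.*

*Proof.* Choose an $H$-stable complement $Y$ to $\mathfrak gv$. Luna's slice theorem [9] gives an $H$-stable affine neighbourhood $U$ of $v$ in $v+Y$ such that $U/H\to X/\!\!/G$ is étale and
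$$G\times^HU\cong X\times_{X/\!\!/G}U/H .$$
Arc spaces commute with étale base change, and $\mathfrak g[t]$-invariants commute with flat base change. Since $J_\infty(G\times^HU)=(J_\infty G\times J_\infty U)/H$, we obtain
$$\mathcal O(J_\infty U)^H\cong R\otimes_{\mathcal O(X)^G}\mathcal O(U)^H. \tag{3}$$

Choose $0\ne y\in Y$ with $\sigma y=-y$, and let $u(t)=\sum_s u_st^s$ be a generic power series. For $f\in\mathcal O(J_\infty U)^H$, expand
$$f(v+u(t)y)=f(v)+Q_f(u)+\cdots,$$
where $Q_f$ is a quadratic form in the $u_s$. There is no linear term, by $H$-invariance. We have
$$Q_{fg}=f(v)Q_g+g(v)Q_f,\qquad Q_{\partial f}=\partial Q_f .$$
Every quadratic form occurs as some $Q_f$, as one sees from products of two coefficients of a $\sigma$-odd affine coordinate on $U$.

Suppose that $R$ has homogeneous differential generators $f_1,\dots,f_k$. By (3), every $Q_f$ lies in the span of $u_0^2$ and the forms $\partial^sQ_{f_i}$. This span has dimension at most $k+1$ in each $t$-degree. But the quadratic forms of $t$-degree $s$ have dimension $\lfloor s/2\rfloor+1$, a contradiction. $\square$

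**Theorem 7.2.** *Let $G$ be $F_4$, $E_6$, $E_7$ or $E_8$, and let $W$ be simple of dimension $26$, $27$, $56$ or $248$. If $p$ is at least $10$, $11$, $24$ or $120$, respectively, then $R$ is not finitely generated as a differential algebra.*

*Proof.* There is an involution $\sigma\in G$ whose centraliser $Z$, which is connected, and whose eigenspaces $W^\pm$ are as follows.

| $G$ | type of $Z$ | $W^+$ | $W^-$ | $\dim\mathfrak g/\operatorname{Lie}Z$ |
|---|---|---|---|---|
| $F_4$ | $B_4$ | $1+9$ | $16$ | $16$ |
| $E_6$ | $D_5T_1$ | $1_4+10_{-2}$ | $16_1$ | $32$ |
| $E_7$ | $D_6A_1$ | $12\otimes2$ | $32$ | $64$ |
| $E_8$ | $D_8$ | $120$ | $128$ | $128$ |

The subscripts are the weights of $T_1$. Let $v\in X$ be a $p$-tuple of vectors spanning $W^+$.

The image of $Z$ in $\operatorname{End}(W^+)$ is closed. Indeed, it is a closed subgroup of $GL(W^+)$, and it lies in $SL(W^+)$ except in type $E_6$. In that type it lies in the closed set of pairs $(a,g)\in\mathbb C\times\operatorname{End}(\mathbb C^{10})$ with $a^5\det g=1$. Hence $Zv$ is closed. Luna's criterion [10] says that the $G$-orbit of a $\sigma$-fixed point is closed if its $Z$-orbit is closed. So $Gv$ is closed, and the stabiliser $H$ of $v$ is reductive.

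The group $H$ is the pointwise stabiliser of $W^+$, so it is normalised by $Z$, and in particular by a maximal torus $T\subseteq Z$ of $G$. A nonzero reductive algebraic subalgebra of $\mathfrak g$ normalised by $T$ meets $\operatorname{Lie}T$ nontrivially. As $\operatorname{Lie}Z$ acts faithfully on $W^+$, it follows that $H$ is finite. It is therefore centralised by the connected group $Z$, and it acts by scalars on the simple module $W^-$.

These scalars are $\pm1$. For $F_4$, $E_7$ and $E_8$, this is because $H$ preserves a nondegenerate bilinear form on $W^-$. For $E_6$, it is because the invariant cubic form pairs $S^2W^-$ nontrivially with $W^+$. Since $G$ acts faithfully on $W$, we conclude that $H=\{1,\sigma\}$.

Finally, $p\dim W^->\dim\mathfrak g/\operatorname{Lie}Z$, so $\sigma$ acts nontrivially on $X/\mathfrak gv$. The theorem now follows from Lemma 7.1. $\square$

## References

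1. C. De Concini and C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976), 330–354.
2. E. Feigin, A. Khoroshkin and I. Makedonskyi, *Peter–Weyl, Howe and Schur–Weyl theorems for current groups*, arXiv:1906.03290.
3. H. Garland and J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976), 37–76.
4. K. R. Goodearl, T. H. Lenagan and L. Rigal, *The first fundamental theorem of coinvariant theory for the quantum general linear group*, Publ. Res. Inst. Math. Sci. 36 (2000), 269–296.
5. A. R. Linshaw, G. W. Schwarz and B. Song, *Jet schemes and invariant theory*, Ann. Inst. Fourier 65 (2015), 2571–2599.
6. A. R. Linshaw, G. W. Schwarz and B. Song, *Arc spaces and the vertex algebra commutant problem*, arXiv:1201.0161.
7. A. R. Linshaw and B. Song, *Standard monomials and invariant theory for arc spaces I, II, III*, arXiv:2108.06864, 2108.08989, 2108.08991.
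8. A. R. Linshaw and B. Song, *Cosets of free field algebras via arc spaces*, arXiv:2109.09050.
9. D. Luna, *Slices étales*, Bull. Soc. Math. France, Mém. 33 (1973), 81–105.
10. D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975), 231–238.
11. C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973), 47–119.
12. G. W. Schwarz, *Invariant theory of $G_2$ and $\mathrm{Spin}_7$*, Comment. Math. Helv. 63 (1988), 624–663.
13. C. Teleman, *Lie algebra cohomology and the fusion rules*, Comm. Math. Phys. 173 (1995), 265–311.
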